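\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\fal}{\mathrm{A}}
\newcommand{\za}{\mathrm{ZA}}
\newcommand{\zl}{\mathrm{ZL}^1}
\newcommand{\cent}{\mathrm{Z}}
\newcommand{\bl}{\mathrm{L}}
\newcommand{\amen}{\mathrm{AM}}
\newcommand{\cp}{\mathrm{cp}}
\newcommand{\fc}{\mathrm{FC}}
\newcommand{\conj}{\mathrm{Conj}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\fA}{\mathcal{A}}
\newcommand{\pt}{\hat{\otimes}}
\newcommand{\what}[1]{\widehat{#1}}
\newcommand{\wbar}[1]{\overline{#1}}
\newcommand{\norm}[1]{\left\|#1\right\|}

\begin{document}

\title[Amenability of $\za(G)$ and $\zl(G)$]
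{Amenability of the central Fourier algebra and of the centre of the group algebra of a compact group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a compact group $G$, we prove that the central Fourier algebra $\za(G)$ is amenable only if $G$ is virtually abelian, as conjectured by Alaghmandan and Spronk. We prove the same for the centre $\zl(G)$ of the group algebra, as conjectured by Azimifard, Samei and Spronk. More generally, we determine when the subalgebra of $\fal(G)$ fixed by a group of automorphisms is amenable. We then show that the amenability constants of $\za(G)$ and $\zl(G)$ are both at least $1+2k(1-\cp(G))$, where $k$ is the index of the FC-centre and $\cp(G)$ is the commuting probability. This bound is attained for every $k$. It shows that $7/4$ is the least value of either constant on non-abelian compact groups, and we find all groups for which this value occurs. We also show that the centre of the group algebra of a discrete FC group is amenable only if the derived subgroup is finite.
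\end{abstract}

\maketitle

Write $\fal(G)$ for the Fourier algebra of a compact group $G$. When a group $B$ acts on $G$ by continuous automorphisms, the invariant functions form a closed subalgebra
\[
\cent_B\fal(G)=\{u\in\fal(G):u\circ\beta=u\text{ for all }\beta\text{ in }B\}.
\]
The action of $G$ on itself by conjugation gives the {\it central Fourier algebra} $\za(G)$ of Alaghmandan and Spronk (\cite{as}). Its companion is $\zl(G)$, the centre of the convolution algebra $\bl^1(G)$. Each of these two algebras is the closed span of the irreducible characters, in its own norm.

\subsection{Motivation and plan}
It is proved in \cite{as} that $\za(G)$ is amenable when $G$ is virtually abelian, and that it is weakly amenable exactly when the identity component of $G$ is abelian. The authors conjecture that amenability of $\za(G)$ forces $G$ to be virtually abelian. They also restate the corresponding conjecture for $\zl(G)$, due to Azimifard, Samei and Spronk (\cite{ass}). We prove both.

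In Section \ref{sec:za} we show, for compact $B$, that $\cent_B\fal(G)$ is amenable exactly when an open subgroup of $B$ fixes an open abelian subgroup of $G$ pointwise. This contains the first conjecture. The second is proved in Section \ref{sec:zl}, by an absolute continuity argument.

Section \ref{sec:const} gives a sharp quantitative form of both results. Let $\fc(G)$ be the subgroup of elements with finitely many conjugates, and let $\cp(G)$ be the probability that two random elements commute. We show for every compact group that
\[
\min\bigl\{\amen(\za(G)),\amen(\zl(G))\bigr\}\geq 1+2\,[G:\fc(G)]\,(1-\cp(G)),
\]
where $\amen$ denotes the amenability constant. Equality occurs for every finite value of the index. In particular both constants are at least $7/4$ for non-abelian $G$, with equality exactly when the centre has index $4$. In Section \ref{sec:discrete} we give a second, elementary proof of the first conjecture. It applies to a class of discrete hypergroups, and so also to discrete groups.

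\subsection{History}
Johnson (\cite{johnson94}) found the first compact groups with non-amenable Fourier algebra. Forrest and Runde (\cite{fr}) showed that $\fal(G)$ is amenable only for virtually abelian $G$, by placing the anti-diagonal in the coset ring of $G\times G$. We borrow this idea in Section \ref{sec:za}. The use of the coset ring to attack the conjecture on $\za(G)$ is proposed in \cite{as}.

Non-amenability of $\za(G)$ was known when the identity component is non-abelian and for infinite products of non-abelian finite groups (\cite{as}), and for infinite tall groups (Alaghmandan, \cite{alaghmandan}). Recently Vuji\v{c}i\'{c} (\cite{vujicic}), who records both conjectures as open, added the affine groups over compact discrete valuation rings. Non-amenability of $\zl(G)$ was shown in \cite{ass} for non-abelian connected groups and for infinite products of non-abelian finite groups. Alaghmandan and Crann (\cite{ac}) proved that $\zl(G)$ is amenable when $G$ is virtually abelian.

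For finite non-abelian $G$, Choi (\cite{choi}) obtained the sharp bound $\amen(\zl(G))\geq7/4$. For $\za(G)$ the known general bound was $2/\sqrt3$, from \cite{as}. Sawatzky (\cite{sawatzky}) reached $7/4$ under the hypothesis that $\amen(\za(G))\geq\amen(\za(G/N))$ for all normal subgroups $N$, and showed that this hypothesis can fail. He left open the sharp bound, and asked which groups have constant $7/4$.

\section{Preliminaries and notation}

\subsection{Approximate diagonals}
Let $\fA$ be a commutative Banach algebra, with product map $\Pi:\fA\pt\fA\to\fA$. A {\it bounded approximate diagonal} (b.a.d.) is a bounded net $(w_\alpha)$ in $\fA\pt\fA$ such that
\[
(a\otimes1-1\otimes a)w_\alpha\to0\quad\text{and}\quad\Pi(w_\alpha)a\to a\qquad(a\in\fA).
\]
By \cite{johnson72}, $\fA$ is amenable exactly when it has a b.a.d. The constant $\amen(\fA)$ is the infimum of $\sup_\alpha\norm{w_\alpha}$ over all such nets, and is $\infty$ if there are none. For non-zero multiplicative functionals $\varphi,\varphi'$ on $\fA$, the definition gives at once
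\begin{equation}\label{eq:char}
(\varphi\otimes\varphi')(w_\alpha)\to\begin{cases}1&\text{if }\varphi=\varphi',\\0&\text{otherwise.}\end{cases}
\end{equation}

The next lemma is known (\cite{kepert}; see also \cite{as}). We include a short proof.

\begin{lemma}\label{lem:fixed}
Let $\fA$ be commutative, unital and amenable, and let $F$ be a finite group of isometric automorphisms of $\fA$. Then the fixed point algebra $\fA^F$ is amenable.
\end{lemma}

\begin{proof}
Given a b.a.d.\ $(w_\alpha)$ for $\fA$, put
\[
v_\alpha=1\otimes1-\prod_{f\in F}\bigl(1\otimes1-(\id\otimes f)w_\alpha\bigr).
\]
Expanding the product, we see that $(a\otimes1-1\otimes a)v_\alpha\to0$ for $a$ in $\fA^F$. For $g,g'$ in $F$, the element $1-\Pi((g\otimes g')v_\alpha)$ is a product of bounded factors, one of which is $1-g(\Pi w_\alpha)$. Hence it tends to $0$. The averages of $(g\otimes g')v_\alpha$ over $F\times F$ therefore form a b.a.d.\ for $\fA^F$.
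\end{proof}

\subsection{Compact groups}
Except in Section \ref{sec:discrete}, $G$ is compact. We write $m$, or $dx$, for its normalized Haar measure, and $m_H$ for that of another compact group $H$. All measures are Radon. The group $G$ is {\it virtually abelian} if it has an abelian subgroup of finite index, or equivalently an open abelian subgroup.

For $\pi$ in the dual $\what G$, let $d_\pi$ be its degree, $\chi_\pi$ its character, and $\psi_\pi=\chi_\pi/d_\pi$. Then $|\psi_\pi|\leq1$ and
\begin{equation}\label{eq:schur}
\int_G\psi_\pi\wbar{\psi_\sigma}\,dm=\frac{\delta_{\pi\sigma}}{d_\pi^2},\qquad
\int_G\psi_\pi(xgyg^{-1})\,dg=\psi_\pi(x)\psi_\pi(y).
\end{equation}
We use Moore's theorem (\cite{moore}): {\it $G$ is virtually abelian if and only if $\sup_\pi d_\pi<\infty$.}

As in \cite{as}, $\za(G)$ consists of the sums $\sum_\pi a_\pi\psi_\pi$ with finite norm $\sum_\pi|a_\pi|$. Hence $\za(G)\pt\za(G)=\za(G\times G)$ isometrically. Since $\zl(G)$ is the $\bl^1$-space of the compact space $\conj(G)$ of conjugacy classes, we likewise have $\zl(G)\pt\zl(G)=\zl(G\times G)$.

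A measure $\rho$ on $G\times G$ is {\it central} if it is invariant under conjugation in each variable. It is then determined by the numbers
\[
\hat\rho(\pi,\sigma)=\int\psi_\pi(x)\wbar{\psi_\sigma(y)}\,d\rho(x,y),
\]
and, by (\ref{eq:schur}), $\rho\mapsto\hat\rho$ turns convolution into the pointwise product. We put
\[
R=\{(x,gxg^{-1}):x,g\in G\},\qquad\Delta=\{(x,x):x\in G\},
\]
and let $\nu$ be the image of Haar measure under $(x,g)\mapsto(x,gxg^{-1})$. This is a central probability measure carried by $R$. Both of its marginals are $m$, and
\begin{equation}\label{eq:nu}
\hat\nu(\pi,\sigma)=\delta_{\pi\sigma}d_\pi^{-2}.
\end{equation}

\section{Central Fourier algebras}\label{sec:za}

A b.a.d.\ for $\cent_B\fal(G)$ places the orbit relation in the coset ring. The point of the proof is to examine this relation only near the identity, where the cosets become graphs of homomorphisms.

\begin{lemma}\label{lem:coset}
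Let $E$ be a closed subset of a compact group $H$, and suppose that $1_E$ is the pointwise limit of a bounded net in $\fal(H)$. Then there are finitely many closed subgroups of $H$, each contained in $E$, whose union contains $E\cap U$ for some neighbourhood $U$ of the identity.
\end{lemma}

\begin{proof}
Let $H_d$ be $H$ with the discrete topology. The algebra $\fal(H)$ embeds isometrically in the Fourier--Stieltjes algebra $\mathrm B(H_d)$, whose balls are closed under pointwise limits (\cite{eymard}). So $1_E\in\mathrm B(H_d)$. By Host's idempotent theorem (\cite{host}), $E$ lies in the Boolean algebra generated by the cosets of subgroups of $H$.

A closed member of this Boolean algebra is a finite union of sets $a(L\setminus\bigcup_{j=1}^rb_jL_j)$, where $L$ is a closed subgroup, $b_j\in L$, and each $L_j$ is an open subgroup of $L$ (\cite{forrest,fkls}). By compactness $\bigcap_jL_j$ has finite index in $L$. Hence $E$ is a finite union of cosets of closed subgroups. Those containing the identity are subgroups, and the others miss a neighbourhood of it.
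\end{proof}

\begin{theorem}\label{theo:zba}
Let a compact group $B$ act continuously on a compact group $G$ by automorphisms. Then the following are equivalent:

{\bf (i)} $\cent_B\fal(G)$ is amenable;

{\bf (ii)} there are an open abelian subgroup $T$ of $G$ and an open subgroup $B_0$ of $B$ such that $\beta(t)=t$ for all $\beta$ in $B_0$ and $t$ in $T$.
\end{theorem}

\begin{proof}
Suppose (i), and let $(w_\alpha)$ be a b.a.d. The maps sending $u\otimes v$ to the functions $u(x)v(y)$ and $u(x)v(y^{-1})$ are contractions into $\fal(G\times G)$. Averaging over $B$ shows that $\cent_B\fal(G)$ separates the orbits. So by (\ref{eq:char}), the two images of $(w_\alpha)$ converge pointwise to the indicator functions of the closed sets
\[
E=\{(x,\beta(x)):x\in G,\beta\in B\},\qquad E'=\{(x,\beta(x)^{-1}):x\in G,\beta\in B\}.
\]
Lemma \ref{lem:coset} gives closed subgroups $H_1,\dots,H_n\subseteq E$ and $H'_1,\dots,H'_{n'}\subseteq E'$, and an open neighbourhood $U$ of $e$ in $G$, such that
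\[
E\cap(U\times U)\subseteq\bigcup_iH_i,\qquad E'\cap(U\times U)\subseteq\bigcup_jH'_j.
\]
As $B$ is compact, we may take $U$ symmetric and $B$-invariant.

The orbit of $e$ is $\{e\}$, so each of these subgroups meets $\{e\}\times G$ trivially. Thus {\it each is a graph}: if it contains $(x,y)$ and $(x,y')$, then $y=y'$.

The finitely many closed sets $\{(\beta,x):(x,\beta(x))\in H_i\}$ cover the open set $B\times U$. One of them therefore contains a non-empty open rectangle $V\times W$. Since $H_i$ is a graph, $\beta(x)=\beta'(x)$ for all $\beta,\beta'$ in $V$ and $x$ in $W$. So the open subgroup $B_0$ generated by $V^{-1}V$ fixes pointwise the open subgroup $T_0$ generated by $W$.

Similarly, the closed sets $\{x:(x,x^{-1})\in H'_j\}$ cover $U$. So one of them contains $aO$, for some $a$ in $G$ and some neighbourhood $O$ of $e$. For $t$ in $O$ we get
\[
(t,at^{-1}a^{-1})=(a,a^{-1})^{-1}\bigl(at,(at)^{-1}\bigr)\in H'_j.
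\]
Choose a neighbourhood $O_1$ of $e$ with $O_1^2\subseteq O$. For $s,t$ in $O_1$, the graph $H'_j$ contains both $(st,as^{-1}t^{-1}a^{-1})$ and $(st,a(st)^{-1}a^{-1})$. Hence $st=ts$. Thus $O_1$ generates an open abelian subgroup, and its intersection with $T_0$ is the required $T$.

Now suppose (ii). We adapt the argument given in \cite{as} for inner automorphisms. By shrinking $T$, we may assume that it is normal in $G$. By then shrinking $B_0$, we may assume that it acts trivially on the finite group $G/T$ and is normal in $B$. For $a$ in $G$, the map $c_a(\beta)=a^{-1}\beta(a)$ takes $B_0$ into $T$. It is a continuous homomorphism, because $B_0$ fixes $T$. Let $S_a$ be its image. Since $\beta(at)=a\,c_a(\beta)t$ for $t$ in $T$, the $B_0$-orbits in $aT$ are the sets $atS_a$. Choosing one $a$ from each coset of $T$, we obtain
\[
\cent_{B_0}\fal(G)\cong\bigoplus_a\fal(T/S_a).
\]
This is a finite direct sum of group algebras of discrete abelian groups, so it is amenable. Finally, $\cent_B\fal(G)$ is its fixed point algebra under the finite group $B/B_0$, and Lemma \ref{lem:fixed} applies.
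\end{proof}

\begin{corollary}\label{cor:za}
For a compact group $G$, the algebra $\za(G)$ is amenable if and only if $G$ is virtually abelian.
\end{corollary}

\begin{proof}
Let $B=G$ act by conjugation. If $T$ is an open abelian subgroup, then (ii) holds with $B_0=T$.
\end{proof}

\begin{remark}
{\bf (i)} Trivial $B$ gives the compact case of the theorem of Forrest and Runde. The groups $R^d\rtimes\mathrm{GL}_d(R)$ of \cite{vujicic}, with $R$ a compact discrete valuation ring, are covered by Corollary \ref{cor:za}.

{\bf (ii)} An arbitrary group $B$ of continuous automorphisms reduces to the compact case. If $u\in\cent_B\fal(G)$, the trace norm of $\hat u(\pi)$ is constant on $B$-orbits in $\what G$. By summability it vanishes on infinite orbits. Hence $\cent_B\fal(G)=\cent_B\fal(G/N)$, where $N$ is the common kernel of the representations with finite orbit. For finite orbits $O$, the $B$-invariant pseudometrics $\sum_{\pi\in O}\norm{\pi(x)-\pi(y)}$ define the topology of $G/N$. By the Arzel\`a--Ascoli theorem, $B$ has compact closure in the automorphism group of $G/N$. This closure has the same invariant functions as $B$, and Theorem \ref{theo:zba} applies to it.
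\end{remark}

\section{Centres of group algebras}\label{sec:zl}

A b.a.d.\ for $\zl(G)$ yields a measure on $G\times G$. This measure may be singular, but we show that the marginals of its variation cannot be. We state this abstractly, as it is needed again in Section \ref{sec:discrete}.

\begin{lemma}\label{lem:ac}
Let $X$ be a compact space with a probability measure $\lambda$. Let $(\psi_i)_{i\in I}$ be continuous functions with $|\psi_i|\leq1$, which are non-zero and pairwise orthogonal in $\bl^2(\lambda)$ and span a dense subspace of $\mathrm C(X)$. Suppose that there is a complex measure $\mu$ on $X\times X$ with
\[
\int\psi_i(x)\wbar{\psi_j(y)}\,d\mu(x,y)=\delta_{ij}\qquad(i,j\in I).
\]
Then $\inf_i\norm{\psi_i}_2>0$.
\end{lemma}

\begin{proof}
For each $j$, the identity
\begin{equation}\label{eq:slice}
\int f(x)\wbar{\psi_j(y)}\,d\mu(x,y)=\frac1{\norm{\psi_j}_2^2}\int f\,\wbar{\psi_j}\,d\lambda
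\end{equation}
holds for $f=\psi_i$, and hence for all continuous $f$. Both sides are integrals of $f$ against Radon measures, so it holds for all bounded Borel $f$.

Let $E$ be a Borel set with $\lambda(E)=0$. Applying (\ref{eq:slice}) to $1_Ef$ shows that the measure $1_{E\times X}\mu$ annihilates $f\otimes\wbar{\psi_j}$, for every continuous $f$ and every $j$. These functions span a dense subspace of $\mathrm C(X\times X)$, so $|\mu|(E\times X)=0$. The first marginal of $|\mu|$ is therefore $p\lambda$ for some $p\geq0$ in $\bl^1(\lambda)$.

Choose $t>0$ with $\int_{\{p>t\}}p\,d\lambda\leq1/2$. Then for every $i$,
\[
1=\int\psi_i(x)\wbar{\psi_i(y)}\,d\mu\leq\int|\psi_i|\,p\,d\lambda\leq t\norm{\psi_i}_2+\frac12.
\]
Thus $\norm{\psi_i}_2\geq1/(2t)$.
\end{proof}

\begin{theorem}\label{theo:zl}
For a compact group $G$ the following are equivalent:

{\bf (i)} $\zl(G)$ is amenable;

{\bf (ii)} there is a central measure $\mu_G$ on $G\times G$ with $\hat\mu_G(\pi,\sigma)=\delta_{\pi\sigma}$;

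{\bf (iii)} $G$ is virtually abelian.

\noindent In this case $\amen(\zl(G))=\norm{\mu_G}$, and $\mu_G$ is a real linear combination of the convolution powers $\nu^{*j}$ with $j\geq1$.
\end{theorem}

\begin{proof}
Let $(w_\alpha)$ be a b.a.d.\ for $\zl(G)$. The functionals $f\mapsto\int f\psi_\pi\,dm$ are distinct and multiplicative. By (\ref{eq:char}), any weak* cluster point of the measures $w_\alpha(x,y^{-1})\,dx\,dy$ satisfies (ii). This also shows that $\norm{\mu_G}\leq\amen(\zl(G))$.

Given (ii), apply Lemma \ref{lem:ac} to $X=\conj(G)$, the functions $\psi_\pi$, and the images of $m$ and $\mu_G$. Since $\norm{\psi_\pi}_2=1/d_\pi$, the degrees are bounded. Moore's theorem gives (iii).

Given (iii), the set $D$ of degrees is finite. The polynomial $q(t)=1-\prod_{d\in D}(1-d^2t)$ has $q(0)=0$ and $q(d^{-2})=1$ for $d$ in $D$. By (\ref{eq:nu}), $\mu_G=q(\nu)$ satisfies (ii).

Finally, assume (ii). Let $(e_\alpha)$ be an approximate identity for $\bl^1(G)$ consisting of central trigonometric polynomials of norm one (\cite[(28.53)]{hr}). Write $e_\alpha=\sum_\pi c_{\alpha\pi}p_\pi$, where the $p_\pi=d_\pi\wbar{\chi_\pi}$ are the minimal central idempotents. Let $\check\mu$ be the image of $\mu_G$ under $(x,y)\mapsto(x,y^{-1})$. Then
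\[
\check\mu*(e_\alpha\otimes e_\alpha)=\sum_\pi c_{\alpha\pi}^2\,p_\pi\otimes p_\pi.
\]
This element commutes with $\zl(G)$, has product $e_\alpha*e_\alpha$, and has norm at most $\norm{\mu_G}$. So (i) holds, with $\amen(\zl(G))\leq\norm{\mu_G}$.
\end{proof}

The implication from (iii) to (i) was first proved in \cite{ac}, by a different method.

\section{Amenability constants}\label{sec:const}

Let $C_G(x)$ be the centralizer of $x$, and put $c(x)=m(C_G(x))$. This is an upper semicontinuous class function, and
\[
\fc(G)=\{x:c(x)>0\},\qquad\cp(G)=\int_Gc\,dm=\nu(\Delta).
\]
If $G$ is not abelian, then its centre $Z$ has index at least $4$, and $c\leq1/2$ off $Z$. This gives Gustafson's bound (\cite{gustafson}),
\begin{equation}\label{eq:gust}
\cp(G)\leq\tfrac12+\tfrac12m(Z)\leq\tfrac58,
\end{equation}
with $\cp(G)=5/8$ only if $[G:Z]=4$.

We control both amenability constants through the number $\mu_G(R)$. For finite $G$ it equals
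\[
\frac1{|G|^2}\sum_{C\in\conj(G)}\sum_{\pi\in\what G}|C|^2d_\pi^2|\chi_\pi(C)|^2.
\]
This is the minorant introduced in \cite{ass} and studied in \cite{choi,sawatzky}, where it is denoted $\mathrm{ass}(G)$.

\begin{lemma}\label{lem:double}
If $G$ is virtually abelian, then $\amen(\zl(G))$ and $\amen(\za(G))$ are both at least $2\mu_G(R)-1$.
\end{lemma}

\begin{proof}
Taking $\pi$ and $\sigma$ trivial shows that $\mu_G(G\times G)=1$. So the complement of $R$ has measure $1-\mu_G(R)$, and
\[
\amen(\zl(G))=\norm{\mu_G}\geq|\mu_G(R)|+|1-\mu_G(R)|\geq2\mu_G(R)-1.
\]

Let $(w_\alpha)$ be a b.a.d.\ for $\za(G)$ bounded by $M$. Write $w_\alpha=\sum a_\alpha(\pi,\sigma)\psi_\pi\otimes\wbar{\psi_\sigma}$, where $\sum|a_\alpha(\pi,\sigma)|\leq M$. Then
\begin{equation}\label{eq:pair}
\Bigl|2\int w_\alpha\,d\mu_G-w_\alpha(e,e)\Bigr|=\Bigl|\sum_{\pi,\sigma}a_\alpha(\pi,\sigma)(2\delta_{\pi\sigma}-1)\Bigr|\leq M.
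\end{equation}
On $R$ we have $w_\alpha(x,y)=w_\alpha(x,x)\to1$ uniformly. If $Q$ is compact and disjoint from $R$, there is a finite set of representations $\pi$ for which $\sum_\pi|\psi_\pi(x)-\psi_\pi(y)|$ is bounded below on $Q$. Each $(\psi_\pi(x)-\psi_\pi(y))w_\alpha(x,y)$ tends uniformly to $0$, so $w_\alpha\to0$ uniformly on $Q$. Since $|w_\alpha|\leq M$ and $|\mu_G|$ is regular, it follows that $\int w_\alpha\,d\mu_G\to\mu_G(R)$. Now take the limit in (\ref{eq:pair}).
\end{proof}

\begin{proposition}\label{prop:minorant}
Let $G$ be virtually abelian and $k=[G:\fc(G)]$. Then $k$ is finite, $\cp(G)\leq k^{-2}$, and
\[
\mu_G(R)\geq1+k(1-\cp(G)).
\]
\end{proposition}

\begin{proof}
The subgroup $F=\fc(G)$ contains every open abelian subgroup. So it is open, and $m(F)=1/k$. By Fubini's theorem,
\[
\int_Gm(C_G(x)\setminus F)\,dx=\int_{G\setminus F}c(g)\,dg=0.
\]
Hence
\begin{equation}\label{eq:ck}
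c(x)\leq1/k\quad\text{for almost every }x.
\end{equation}
As $c$ vanishes off $F$, we get $\cp(G)\leq k^{-2}$.

Put $\rho=\mu_G-\nu$. This is a real central measure with
\[
\hat\rho(\pi,\sigma)=\delta_{\pi\sigma}(1-d_\pi^{-2})\geq0.
\]
By Theorem \ref{theo:zl}, both marginals of $|\rho|$ are dominated by a multiple of $m$. So the form $(f,g)\mapsto\int f(x)\wbar{g(y)}\,d\rho$ is bounded on $\bl^2(G)$. It is positive semidefinite on the span of the characters, and hence on all class functions in $\bl^2(G)$. In particular
\begin{equation}\label{eq:square}
\rho(E\times E)\geq0
\end{equation}
for every Borel set $E$ which is invariant under conjugation.

On the invariant Borel sets, define $\theta(E)=\rho(R\cap(E\times G))$. This is a real measure which vanishes on $m$-null sets. We claim that it is positive. Given $\varepsilon>0$, choose an open set $U\supseteq R$ with $|\rho|(U\setminus R)<\varepsilon$. By compactness, each conjugacy class has an invariant open neighbourhood $V$ with $V\times V\subseteq U$. Passing to a finite subcover and making it disjoint, we obtain a partition of $G$ into invariant Borel sets $E_1,\dots,E_n$ with
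\[
R\subseteq\bigcup_jE_j\times E_j\subseteq U.
\]
For invariant $E$, the disjoint union $\bigcup_j(E\cap E_j)\times(E\cap E_j)$ consists of $R\cap(E\times G)$ and a subset of $U\setminus R$. By (\ref{eq:square}), $\theta(E)\geq-\varepsilon$. This proves the claim.

We now compute $\rho(\Delta)$ in two ways. First, the image of $\mu_G$ under $(x,y)\mapsto xy^{-1}$ is a central measure on $G$. By (\ref{eq:schur}), it integrates each $\psi_\pi$ to $\hat\mu_G(\pi,\pi)=1$. So it is the point mass at $e$. Thus $\mu_G(\Delta)=1$, and
\[
\rho(\Delta)=1-\cp(G).
\]
Second, the set $\{g:gyg^{-1}=x\}$ is a coset of $C_G(x)$ if $(x,y)\in R$, and is empty otherwise. Since $\rho$ is central,
\[
\rho(\Delta)=\int\!\!\int_G1_\Delta(x,gyg^{-1})\,dg\,d\rho(x,y)=\int_Rc(x)\,d\rho(x,y)=\int_Gc\,d\theta.
\]
By (\ref{eq:ck}) and the positivity of $\theta$, the last integral is at most $\theta(G)/k$. Finally, $\theta(G)=\rho(R)=\mu_G(R)-1$.
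\end{proof}

\begin{theorem}\label{theo:bound}
Let $G$ be any compact group, and let $k=[G:\fc(G)]$, which may be infinite. If $\fA$ is either $\za(G)$ or $\zl(G)$, then
\[
\amen(\fA)\geq1+2k(1-\cp(G)).
\]
In particular, $\amen(\fA)\geq2k+1-2/k$.
\end{theorem}

\begin{proof}
If $G$ is not virtually abelian, then $\amen(\fA)=\infty$ by Corollary \ref{cor:za} and Theorem \ref{theo:zl}. Otherwise, combine Lemma \ref{lem:double} and Proposition \ref{prop:minorant}.
\end{proof}

For abelian groups both constants are $1$, so the theorem is sharp when $k=1$. It is also sharp for every other $k$. The examples are inverse limits of Frobenius groups, whose constants were computed in \cite{acs2,sawatzky}.

\begin{proposition}\label{prop:sharp}
For each integer $k\geq2$ there is a compact group $G$ with $[G:\fc(G)]=k$ and
\[
\amen(\za(G))=\amen(\zl(G))=2k+1-2/k.
\]
\end{proposition}

\begin{proof}
Take a prime $p\equiv1\pmod k$, and let $K$ be the subgroup of $\mathbb F_p^\times$ of order $k$. Let $K$ act by scalars on $A=\mathbb F_p^{\mathbb N}$, and put $G=A\rtimes K$. The conjugacy classes are the $K$-orbits in $A$ and the non-trivial cosets of $A$. So $\fc(G)=A$, and by Theorem \ref{theo:bound} we need only prove upper bounds. Consider the subgroups
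\[
L=\{(x,y):xA=yA\},\qquad\Gamma_t=\{(a,t\cdot a):a\in A\}\quad(t\in K)
\]
of $G\times G$.

The group $G$ has $k$ linear characters, all trivial on $A$. Every other $\psi_\pi$ vanishes off $A$, and on $A$ is the average of a $K$-orbit of $k$ non-trivial characters. Comparing coefficients gives
\[
\mu_G=m_L-k\,m_{A\times A}+\sum_{t\in K}m_{\Gamma_t}.
\]
Indeed, the three terms contribute $\delta_{\pi\sigma}$, $-k$ and $k$ when $\pi$ and $\sigma$ are both linear. Otherwise they contribute $0$, $0$ and $\delta_{\pi\sigma}$. Since $A\times A$ has index $k$ in $L$,
\[
\norm{\mu_G}\leq(1-1/k)+(k-1/k)+k=2k+1-2/k.
\]

Next consider the finite quotient $G_n=\mathbb F_p^n\rtimes K$, with the same notation for its subgroups. Its conjugacy relation has indicator function
\[
w_n=\bigl((1-1_A)\otimes1\bigr)1_L+\sum_{t\in K}1_{\Gamma_t}-(k-1)1_{\{(e,e)\}}.
\]
The indicator function of a subgroup has norm $1$ in the Fourier algebra, and $\norm{1-1_A}=2-2/k$. Hence $\norm{w_n}\leq2k+1-2/k$. Each $\psi_\pi$ factors through $G_n$ for all large $n$. So the functions $w_n$, lifted to $G\times G$, form a b.a.d.\ for $\za(G)$.
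\end{proof}

\begin{corollary}\label{cor:gap}
Let $G$ be a non-abelian compact group with centre $Z$, and let $\fA$ be either $\za(G)$ or $\zl(G)$. Then $\amen(\fA)\geq7/4$, with equality if and only if $[G:Z]=4$.
\end{corollary}

\begin{proof}
Theorem \ref{theo:bound} and (\ref{eq:gust}) give the inequality, and show that equality forces $[G:Z]=4$.

Conversely, let $[G:Z]=4$. Then $G/Z$ is a Klein four-group, and the derived subgroup is $G'=\{e,s\}$ with $s$ in $Z$. The class of an element $x$ outside $Z$ is $\{x,xs\}$. It follows that the non-linear $\psi_\pi$ are exactly the functions $\xi1_Z$, where $\xi\in\what Z$ and $\xi(s)=-1$. Put
\[
L=\{(x,y):xG'=yG'\},\qquad D=\{(z,z):z\in Z\},
\]
and let $m_D'$ be the translate of $m_D$ by $(e,s)$. Comparing coefficients gives
\[
\mu_G=m_L+\tfrac12(m_D-m_D').
\]
Since $[L:D]=8$, we have $\norm{\mu_G}=\frac68+\frac58+\frac38=\frac74$.

For $\za(G)$, fix a non-linear $\pi$ and put
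\[
u=(1-\tfrac121_Z)\otimes1+\tfrac12\psi_\pi\otimes\wbar{\psi_\pi}.
\]
As $1_Z$ is the average of the four characters of $G/Z$, we have $\norm u\leq\frac54+\frac12=\frac74$. Moreover $u=1_R$ on $L$. Let $(\varphi_\alpha)$ be continuous positive definite functions on $G/G'$, equal to $1$ at the identity, whose supports shrink to the identity. The functions $v_\alpha(x,y)=\varphi_\alpha(xy^{-1}G')$ have norm one in $\za(G\times G)$, and their supports shrink to $L$.

For $a$ in $\za(G)$, the function $(a\otimes1-1\otimes a)u$ vanishes on $L$. Closed subgroups of a compact group are sets of spectral synthesis for its Fourier algebra (\cite{herz}). So this function is a norm limit of functions with support disjoint from $L$, and its product with $v_\alpha$ tends to $0$. Since $\Pi(uv_\alpha)=1$, the net $(uv_\alpha)$ is a b.a.d.\ bounded by $7/4$.
\end{proof}

\begin{remark}
{\bf (i)} For finite groups, Corollary \ref{cor:gap} settles the two problems from \cite{sawatzky} mentioned in the introduction. It also gives a proof of Choi's theorem which needs no reduction to just non-abelian groups. It was left open in \cite{choi} whether $\mathrm{ass}(G)$ is bounded away from $1$ on finite non-abelian groups. Proposition \ref{prop:minorant} gives $\mathrm{ass}(G)\geq2-\cp(G)\geq11/8$, and the dihedral group of order $8$ attains this value.

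{\bf (ii)} For an extraspecial group of order $p^{2n+1}$, both constants equal $1+2(1-p^{-1})(1-p^{-2n})$; see \cite{acs2,sawatzky}. This is again equality in Theorem \ref{theo:bound}. It also shows that neither constant controls the largest degree, or the least index of an abelian subgroup.
\end{remark}

\section{Discrete hypergroups and discrete groups}\label{sec:discrete}

Let $K$ be a commutative discrete hypergroup (\cite{jewett}), with identity $e$ and involution $x\mapsto\bar x$. We regard $\ell^1(K)$ as the convolution algebra of measures on $K$. Each $\delta_x*\delta_y$ is a finitely supported probability measure, and it charges $e$ exactly when $y=\bar x$. The Haar weights are
\[
h(x)=h(\bar x)=1/(\delta_x*\delta_{\bar x})(e)\geq1.
\]
Thus $u(z)=h(z)(u*\delta_{\bar z})(e)$ for $u$ in $\ell^1(K)$. Using this twice, we get
\begin{equation}\label{eq:recip}
(\delta_y*u)(z)=\frac{h(z)}{h(y)}\,(u*\delta_{\bar z})(\bar y).
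\end{equation}
We call $h$ {\it submultiplicative} if $h(z)\leq h(x)h(y)$ whenever $z\in\supp(\delta_x*\delta_y)$.

Alaghmandan (\cite{alaghmandan}) showed, under a Reiter condition, that $\ell^1(K)$ is not amenable if $K$ is infinite and $h$ tends to infinity. For submultiplicative weights we need only that $h$ is unbounded.

\begin{theorem}\label{theo:hyper}
Let $K$ be a commutative discrete hypergroup with submultiplicative Haar weights. If $z_1,\dots,z_n$ in $K$ satisfy $h(z_{j+1})\geq4h(z_j)^2$ for $j<n$, then $\amen(\ell^1(K))\geq n/4$. In particular, if $\ell^1(K)$ is amenable, then $h$ is bounded.
\end{theorem}

\begin{proof}
Let $(w_\alpha)\subset\ell^1(K\times K)$ be a b.a.d.\ bounded by $M$. Fix $z$ in $K$, put $H=h(z)$, and let $f$ be the indicator function of $\{y:h(y)\geq\sqrt H\}$. Define
\begin{align*}
\kappa(x,y)&=(\delta_x*\delta_y*\delta_z)(z),\\
\kappa_f(x,y)&=\sum_{v\in K}f(v)\,(\delta_y*\delta_z)(v)\,(\delta_x*\delta_v)(z).
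\end{align*}
Then $0\leq\kappa_f\leq\kappa$, and (\ref{eq:recip}) gives $\kappa(x,y)\leq\min\{1,H/h(y)\}$.

Since $\Pi(w_\alpha)*\delta_z\to\delta_z$, we have $\sum w_\alpha(x,y)\kappa(x,y)\to1$. Next, apply the bounded functional $\delta_x\otimes\delta_y\mapsto f(y)(\delta_x*\delta_y)(z)$ to $(\delta_z\otimes\delta_e-\delta_e\otimes\delta_z)*w_\alpha$. This gives
\[
\sum_{x,y}w_\alpha(x,y)\bigl(f(y)\kappa(x,y)-\kappa_f(x,y)\bigr)\to0.
\]
So the function $g_z(x,y)=(1+f(y))\kappa(x,y)-\kappa_f(x,y)$ satisfies
\begin{equation}\label{eq:gz}
\sum_{x,y}w_\alpha(x,y)g_z(x,y)\to1,\qquad0\leq g_z(x,y)\leq2\min\{1,H/h(y)\}.
\end{equation}

Suppose that $h(y)<\sqrt H$ and $v\in\supp(\delta_y*\delta_z)$. By (\ref{eq:recip}), $\bar z\in\supp(\delta_y*\delta_{\bar v})$. Hence $h(v)\geq H/h(y)>\sqrt H$, and $f(v)=1$. It follows that $\kappa_f(x,y)=\kappa(x,y)$. As $f(y)=0$, we conclude that $g_z(x,y)=0$ whenever $h(y)<\sqrt H$.

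Now put $H_j=h(z_j)$ and fix $(x,y)$. If some $g_{z_j}(x,y)$ is non-zero, let $J$ be the largest index with $\sqrt{H_J}\leq h(y)$. Then $g_{z_j}(x,y)=0$ for $j>J$. For $j<J$ we have
\[
h(y)\geq\sqrt{H_J}\geq2H_{J-1}\geq2\cdot4^{J-1-j}H_j.
\]
Therefore
\[
\sum_jg_{z_j}(x,y)\leq2\Bigl(1+\frac12+\frac18+\cdots\Bigr)<4.
\]
Summing the limits in (\ref{eq:gz}) over $z_1,\dots,z_n$ gives $n\leq4M$.
\end{proof}

\begin{corollary}\label{cor:degrees}
If a compact group $G$ has irreducible representations of degrees $d_1,\dots,d_n$ with $d_{j+1}\geq2d_j^2$ for $j<n$, then $\amen(\za(G))\geq n/4$.
\end{corollary}

\begin{proof}
We have $\za(G)=\ell^1(\what G)$, with point masses $\psi_\pi$ and weights $h(\pi)=d_\pi^2$. These weights are submultiplicative, since a subrepresentation of $\pi\otimes\sigma$ has degree at most $d_\pi d_\sigma$.
\end{proof}

With Moore's theorem, this proves the conjecture of \cite{as} a second time, without the coset ring.

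For a discrete group $\Gamma$, let $\cent\ell^1(\Gamma)$ be the centre of $\ell^1(\Gamma)$, and let $\za(\Gamma)$ be the algebra of class functions in $\fal(\Gamma)$. Recall that $\Gamma$ is an {\it FC group} if all its conjugacy classes are finite. The last assertion below was proved in \cite{acs1} for restricted direct products of finite groups.

\begin{corollary}\label{cor:discrete}
Let $\Gamma$ be a discrete group. If $\cent\ell^1(\Gamma)$ or $\za(\Gamma)$ is amenable, then the finite conjugacy classes of $\Gamma$ have bounded size. If $\Gamma$ is an FC group, then $\cent\ell^1(\Gamma)$ is amenable if and only if the derived subgroup $\Gamma'$ is finite.
\end{corollary}

\begin{proof}
The finite classes form a commutative hypergroup $K$, with point masses $1_C/|C|$ and weights $h(C)=|C|$, and $\ell^1(K)=\cent\ell^1(\Gamma)$. A class contained in a product $CD$ has at most $|C||D|$ elements. So Theorem \ref{theo:hyper} applies.

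For $\za(\Gamma)$, let $\psi_C$ be the image of $1_C/|C|$ in the group von Neumann algebra. The closed span of these operators is a commutative unital C*-algebra $\mathrm C(X)$. The canonical trace gives a probability measure on $X$ for which the $\psi_C$ are orthogonal, with $\norm{\psi_C}_2^2=1/|C|$. Each $u$ in $\za(\Gamma)$ restricts to a measure on $X$, of norm at most $\norm u$, which integrates $\psi_C$ to $u(C)$. Hence a b.a.d., after inversion in the second variable, gives a bounded net of measures on $X\times X$. By (\ref{eq:char}), any weak* cluster point satisfies the hypothesis of Lemma \ref{lem:ac}. So the sizes $|C|$ are bounded.

A group whose conjugacy classes have bounded finite size has finite derived subgroup (Neumann, \cite{neumann}). Conversely, $\cent\ell^1(\Gamma)$ is amenable when $\Gamma'$ is finite (Stegmeir, \cite[Theo.\ 1]{stegmeir}).
\end{proof}

\section{Open questions}

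Theorem \ref{theo:zl} identifies $\amen(\zl(G))$ exactly. For infinite virtually abelian $G$ we have no such formula for $\amen(\za(G))$. The argument of Section \ref{sec:za} shows that it is at least the norm of $1_R$ in $\mathrm B(G_d\times G_d)$.

\begin{question}
Is $\amen(\za(G))$ always equal to this norm?
\end{question}

Lemma \ref{lem:ac} needs no growth hypothesis, but we have not been able to remove the one in Theorem \ref{theo:hyper}.

\begin{question}
If $K$ is any commutative discrete hypergroup for which $\ell^1(K)$ is amenable, must its Haar weights be bounded?
\end{question}

\begin{thebibliography}{99}

\bibitem{alaghmandan}
M. Alaghmandan.
\newblock Amenability notions of hypergroups and some applications to locally compact groups.
\newblock {\tt arXiv:1402.2263}.

\bibitem{acs1}
M. Alaghmandan, Y. Choi and E. Samei.
\newblock ZL-amenability and characters for the restricted direct products of finite groups.
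\newblock J. Math. Anal. Appl. 411 (2014), 314--328.

\bibitem{acs2}
M. Alaghmandan, Y. Choi and E. Samei.
\newblock ZL-amenability constants of finite groups with two character degrees.
\newblock Canad. Math. Bull. 57 (2014), 449--462.

\bibitem{ac}
M. Alaghmandan and J. Crann.
\newblock Fourier algebras of hypergroups and central algebras on compact (quantum) groups.
\newblock Studia Math. 239 (2017), 225--247.

\bibitem{as}
M. Alaghmandan and N. Spronk.
\newblock Amenability properties of the central Fourier algebra of a compact group.
\newblock Illinois J. Math. 60 (2016), 505--527; {\tt arXiv:1407.6783}.

\bibitem{ass}
A. Azimifard, E. Samei and N. Spronk.
\newblock Amenability properties of the centres of group algebras.
\newblock J. Funct. Anal. 256 (2009), 1544--1564.

\bibitem{choi}
Y. Choi.
\newblock A gap theorem for the ZL-amenability constant of a finite group.
\newblock {\tt arXiv:1410.5134}.

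\bibitem{eymard}
P. Eymard.
\newblock L'alg\`ebre de Fourier d'un groupe localement compact.
\newblock Bull. Soc. Math. France 92 (1964), 181--236.

\bibitem{forrest}
B.E. Forrest.
\newblock Amenability and bounded approximate identities in ideals of $A(G)$.
\newblock Illinois J. Math. 34 (1990), 1--25.

\bibitem{fkls}
B.E. Forrest, E. Kaniuth, A.T. Lau and N. Spronk.
\newblock Ideals with bounded approximate identities in Fourier algebras.
\newblock J. Funct. Anal. 203 (2003), 286--304.

\bibitem{fr}
B.E. Forrest and V. Runde.
\newblock Amenability and weak amenability of the Fourier algebra.
\newblock Math. Z. 250 (2005), 731--744.

\bibitem{gustafson}
W.H. Gustafson.
\newblock What is the probability that two group elements commute?
\newblock Amer. Math. Monthly 80 (1973), 1031--1034.

\bibitem{herz}
C. Herz.
\newblock Harmonic synthesis for subgroups.
\newblock Ann. Inst. Fourier (Grenoble) 23 (1973), no.\ 3, 91--123.

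\bibitem{hr}
E. Hewitt and K.A. Ross.
\newblock Abstract harmonic analysis, Vol.\ II.
\newblock Springer, New York, 1970.

\bibitem{host}
B. Host.
\newblock Le th\'eor\`eme des idempotents dans $B(G)$.
\newblock Bull. Soc. Math. France 114 (1986), 215--223.

\bibitem{jewett}
R.I. Jewett.
\newblock Spaces with an abstract convolution of measures.
\newblock Advances in Math. 18 (1975), 1--101.

\bibitem{johnson72}
B.E. Johnson.
\newblock Approximate diagonals and cohomology of certain annihilator Banach algebras.
\newblock Amer. J. Math. 94 (1972), 685--698.

\bibitem{johnson94}
B.E. Johnson.
\newblock Non-amenability of the Fourier algebra of a compact group.
\newblock J. London Math. Soc. (2) 50 (1994), 361--374.

\bibitem{kepert}
A. Kepert.
\newblock Amenability in group algebras and Banach algebras.
\newblock Math. Scand. 74 (1994), 275--292.

\bibitem{moore}
C.C. Moore.
\newblock Groups with finite dimensional irreducible representations.
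\newblock Trans. Amer. Math. Soc. 166 (1972), 401--410.

\bibitem{neumann}
B.H. Neumann.
\newblock Groups covered by permutable subsets.
\newblock J. London Math. Soc. 29 (1954), 236--248.

\bibitem{sawatzky}
J. Sawatzky.
\newblock Amenability constants of central Fourier algebras of finite groups.
\newblock {\tt arXiv:2210.16262}.

\bibitem{stegmeir}
U. Stegmeir.
\newblock Centers of group algebras.
\newblock Math. Ann. 243 (1979), 11--16.

\bibitem{vujicic}
A. Vuji\v{c}i\'{c}.
\newblock The Fourier algebra of certain compact orbit hypergroups.
\newblock {\tt arXiv:2609.35740}.

\end{thebibliography}
\end{document}
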